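\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\G}{\Gamma}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title{Many-copy distillation of two-qutrit states of rank five\\
beyond the symmetric subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

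\begin{abstract}
Five is the least rank at which a state with non-positive partial transpose (NPT)
can fail to be distillable from one copy. We show that one kernel vector of Schmidt
rank two can force distillability from many copies, and apply this to two-qutrit
states of rank five. First, such an NPT state is distillable if it is invariant under
diagonal sign changes and a certain product of three entries is real. Second, there
is an open set of rank-five states, with no symmetry imposed, on which NPT is
equivalent to distillability although the number of copies needed is unbounded.
Third, for the symmetric family of Song, Chen and Wang we determine the least number
of copies up to a constant factor. It is inversely proportional to the distance from
the boundary of the NPT region. The state they conjectured to be undistillable
needs at least $9$ and at most $56$ copies.
\end{abstract}

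\section{Introduction}

Entanglement distillation turns many copies of a noisy bipartite state into nearly
pure Bell pairs by local operations and classical communication (LOCC). A state with
positive partial transpose (PPT) \cite{peres} cannot be distilled \cite{hhh98}. It was
conjectured in 2000 that some non-PPT (NPT) states cannot be distilled either
\cite{dss,dclb}, and Faisal has recently proved this, already for two qutrits
\cite{faisal}. Failure with one copy does not decide the matter for a given state.
Watrous constructed distillable states that need arbitrarily many copies
\cite{watrous}, and Tabia, Chen and Hsieh found states in the canonical family of
\cite{dss} that need exactly two \cite{tch}.

The undistillable Werner states of \cite{faisal} have full rank. At the other end,
Chen and Djokovi\'c proved that every NPT state of rank at most four is
1-distillable. They also constructed two-qutrit NPT states of rank five that are not,
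and conjectured that some of these are undistillable \cite{cd}. Song, Chen and Wang
\cite{scw} studied the rank-five states that are diagonal in a fixed set of five symmetric
vectors and have four equal eigenvalues. They proved 1-distillability of the NPT members
except in one family $\rho_x$, where it was left undecided on the interval
\begin{equation}\label{eq:interval}
 x_1:=\frac{24\sqrt2-33}{7}\le x<x_*:=\frac{33-12\sqrt6}{25}.
\end{equation}
They conjectured that $\rho_{1/7}$ is undistillable. Lei, Song, Chen and Liu
\cite{lscl} showed that all states in \eqref{eq:interval} are 1-undistillable, and left
their 2-distillability open.

In this paper we treat an arbitrary number of copies, and we drop the assumption that
the range is symmetric. Our tool is Theorem \ref{th:criterion}, a condition on one copy
that implies distillability from an explicit number of copies. It uses a single vector
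of Schmidt rank two in the kernel, where the criteria in \cite{cd,scw} use a product
vector. Theorem \ref{th:sign} shows that NPT implies distillability for all
sign-invariant states of rank five with a real cycle product. This class contains the
states of \cite{scw} with five arbitrary eigenvalues, and also states that are not
equivalent to any symmetric state (Example \ref{ex:nonsym}). Theorem \ref{th:open}
proves the same implication on an open set of rank-five states, which contains
$n$-undistillable NPT states for every $n$. Theorem \ref{th:copies} shows that the
least number of copies needed for $\rho_x$ is of the exact order $(x_*-x)^{-1}$.
In particular the conjecture of \cite{scw} is false, and both answers to the question of
\cite{lscl} occur inside \eqref{eq:interval} (Corollary \ref{cr:two}). We do not
classify all states of rank five, and the conjecture of \cite{cd} remains open.

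Three ingredients come from earlier work. Sign-invariant states and averages over
random diagonal phases are studied systematically by Singh and Nechita \cite{sn}. The
relation between partial transposition and correlations of symmetric states, which
underlies Theorem \ref{th:criterion}, is due to T\'oth and G\"uhne \cite{tg}. The
removal of separable tensor factors in Lemma \ref{le:1/n} is borrowed from \cite{cd}.

Sec.~\ref{sec:pre} fixes the notation and collects the facts we need.
Sec.~\ref{sec:res} contains the results and their proofs, and Sec.~\ref{sec:con}
lists what remains open.

\section{Preliminaries}
\label{sec:pre}

States are not normalized. We identify a matrix $X$ with the bipartite vector
$\ket X=\sum_{i,j}X_{ij}\ket{ij}$, whose Schmidt rank is $\rank X$, and write $E_{ij}$
for the matrix units. Let $\rho^\G$ be the partial transpose of $\rho$ on the second
system, and put
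\[
 W(X,Y)=\bra X\rho^\G\ket Y,\qquad W(X)=W(X,X).
\]
For vectors $a,b,c,d$ we have
\begin{equation}\label{eq:basic}
 W(ab^\dagger,cd^\dagger)=\bra{a,d}\rho\ket{c,b}.
\end{equation}
Thus $W$ is nonnegative on matrices of rank one. The corresponding form of
$\rho^{\otimes n}$ is denoted by $W_n$.

\begin{definition}
A state $\rho$ is $n$-distillable if $W_n(C)<0$ for some matrix $C$ of rank two, and
$n$-undistillable otherwise. We write $N(\rho)$ for the least $n$ such that $\rho$ is
$n$-distillable, and call $\rho$ distillable if $N(\rho)<\infty$.
\end{definition}

This agrees with distillability under LOCC \cite{hhh98,dss}, and an $n$-distillable state
is $(n+1)$-distillable. Two states are \emph{equivalent} if they are related by an
invertible local operator, up to a positive factor. Equivalence preserves rank,
separability, the PPT property and $N$. A state is \emph{symmetric} if its range lies
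in the symmetric subspace. The next lemma is from \cite{cd}.

\begin{lemma}\label{le:cd}
(i) If a two-qutrit NPT state $\rho$ is 1-undistillable, then $\ker\rho$ contains no
product vector, and $\rho^\G$ has one negative and eight positive eigenvalues.

(ii) Let $\ket\Psi=(\ket{00}+\ket{11}+\ket{22})/\sqrt3$. Every unit vector $\ket\psi$ of
Schmidt rank at most two satisfies
$\bra\psi(I_9-\proj\Psi)^{\otimes n}\ket\psi\ge3^{-n}$. \qed
\end{lemma}

\begin{lemma}\label{le:near}
Let $\sigma$ be a two-qutrit PPT state such that $\ker\sigma^\G$ is spanned by a vector
of Schmidt rank three. For each $n$, all states close enough to $\sigma$ are
$n$-undistillable.
\end{lemma}
\begin{proof}
Up to equivalence the kernel is spanned by $\ket\Psi$, so
$\sigma^\G\ge p(I_9-\proj\Psi)$ for some $p>0$. By Lemma \ref{le:cd}(ii),
$(\sigma^\G)^{\otimes n}$ has expectation at least $(p/3)^n$ on unit vectors of Schmidt
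rank two. The claim follows by continuity.
\end{proof}

The states of \cite{scw} are $\sum_{j=1}^5\lambda_j\proj{e_j}$ with $\lambda_j>0$, where
\begin{gather*}
 \ket{e_1}=\frac{\ket{01}+\ket{10}}{\sqrt2},\qquad
 \ket{e_2}=\frac{\ket{12}+\ket{21}}{\sqrt2},\qquad
 \ket{e_3}=\frac{\ket{02}+\ket{20}}{\sqrt2},\\
 \ket{e_4}=\frac{\ket{00}-\ket{11}}{\sqrt2},\qquad
 \ket{e_5}=\frac{\ket{00}+\ket{11}-2\ket{22}}{\sqrt6}.
\end{gather*}
The state $\rho_x$ has $\lambda_5=x$ and $\lambda_1=\dots=\lambda_4=(1-x)/4$. We use the
parameter
\begin{equation}\label{eq:r}
 r=\frac{8x}{3(1-x)}.
\end{equation}
The values $x=x_1,\ 1/7,\ x_*$ correspond to $r=\sqrt2-1,\ 4/9,\ \sqrt6-2$. For
$\mu,r>0$ define a state $\omega(\mu,r)$ by
\begin{equation}\label{eq:omega}
 \bra{ij}\omega(\mu,r)\ket{kl}=m_{i+j}\,\delta_{i+j,k+l},\qquad
 (m_0,\dots,m_4)=(\mu,1,r,1,\mu).
\end{equation}

\begin{lemma}\label{le:normal}
(i) The state $\rho_x$ is equivalent to $\omega(4,r)$.

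(ii) Put $s=C_{00}+C_{22}$, $d=C_{00}-C_{22}$ and
$Q(a,b)=|a|^2+|b|^2+2r\Re(\bar ab)$. For $\omega(\mu,r)$ we have
\begin{align}
 W(C)={}&r\Big|C_{11}+\frac sr\Big|^2+\Big(\frac{\mu+r}2-\frac1r\Big)|s|^2
 +\frac{\mu-r}2|d|^2+r\big(|C_{02}|^2+|C_{20}|^2\big)\notag\\
 &+Q(C_{01},C_{12})+Q(C_{10},C_{21}).\label{eq:W}
\end{align}

(iii) For $0<r<1$ the state $\omega(2/r-r,r)$ is separable, and the kernel of its
partial transpose is spanned by $\diag(1,-2/r,1)$. In particular, $\rho_{x_*}$ is separable and
satisfies the hypothesis of Lemma \ref{le:near}.
\end{lemma}
\begin{proof}
(i) Let $T$ map $\ket0,\ket1,\ket2$ to $(\ket0+i\ket1)/\sqrt2$, $i\sqrt2\ket2$,
$(\ket0-i\ket1)/\sqrt2$. Then $T\otimes T$ maps $\ket{00}$ and $\ket{22}$ to
$(\ket{e_4}\pm i\ket{e_1})/\sqrt2$. It maps $\ket{01}+\ket{10}$ and $\ket{12}+\ket{21}$ to
$i\sqrt2(\ket{e_3}\pm i\ket{e_2})$, and $\ket{02}+\ket{11}+\ket{20}$ to
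$\sqrt6\ket{e_5}$. So it takes $\omega(4,r)$ to
$4\sum_{j\le4}\proj{e_j}+6r\proj{e_5}$, which is proportional to $\rho_x$.

(ii) The partial transpose has entries $m_{i+l}\delta_{i-j,k-l}$. Its block on
$\ket{00},\ket{11},\ket{22}$ is $(m_{i+l})_{i,l=0}^2$, which gives the first three terms. The
other blocks give the remaining terms.

(iii) Choose $t>0$ with $t+1/t=2/r$. Then $m_j=\frac r2(t^{j-2}+t^{2-j})$ for all $j$.
Hence the state is a mixture of the vectors $(1,z,z^2)^{\otimes2}$ with uniformly
distributed phase of $z$, where $|z|^2=t^{\pm1}$ has weight $\frac r2t^{\mp2}$. The kernel
is read off from \eqref{eq:W}. Finally $2/r-r=4$ for $r=\sqrt6-2$.
\end{proof}

\section{Result}
\label{sec:res}

We first prove the general criterion, Theorem \ref{th:criterion}. We apply it to
sign-invariant states in Theorem \ref{th:sign} and to states without symmetry in
Theorem \ref{th:open}. We then prove a lower bound on the number of copies in
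Lemmas \ref{le:1/n} and \ref{le:one}, and combine the two bounds for $\rho_x$ in Theorem
\ref{th:copies}.

\begin{theorem}\label{th:criterion}
Let $\rho$ be a bipartite state of any dimensions. Take vectors $a_0,a_1$ of the first
system, vectors $b_0,b_1$ of the second system and a matrix $Y$ of rank one. Put
\begin{gather*}
 X=a_0b_0^\dagger+a_1b_1^\dagger,\qquad \ket k=\ket{a_0,b_1}-\ket{a_1,b_0},\\
 m=W(X)+\bra k\rho\ket k,\qquad w=\sum_{i=0}^1\bra{a_i,b_i}\rho\ket{a_i,b_i}.
\end{gather*}

(i) The state $\rho$ is $n$-distillable if
\begin{equation}\label{eq:criterion}
 |W(X,Y)|^{2n}>\big(m^n+W(X)^n-w^n\big)\,W(Y)^n.
\end{equation}

(ii) Suppose that $\gamma:=-W(X+Y)-\bra k\rho\ket k$ is positive. Then $\rho$ is
$n$-distillable for every $n\ge1$ with $n\gamma\ge\sqrt{mW(Y)}$. In particular, $\rho$ is
distillable if $\ket k\in\ker\rho$ and $W(X+Y)<0$.
\end{theorem}
\begin{proof}
(i) By \eqref{eq:basic},
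\[
 W(X)=\sum_{i,j}\bra{a_i,b_j}\rho\ket{a_j,b_i},\qquad
 m=\sum_{i,j}\bra{a_i,b_j}\rho\ket{a_i,b_j}.
\]
The Cauchy--Schwarz inequality gives $|W(X)|\le m$. For $s\in\{0,1\}^n$ write
$a_s=a_{s_1}\otimes\dots\otimes a_{s_n}$, and define $b_s$ likewise. Let $\xi_s$ be
independent and uniform on the unit circle, and set
\[
 a=\sum_s\xi_sa_s,\qquad b=\sum_s\xi_sb_s.
\]
The same phases are used on both sides, so $\mathbb E\,ab^\dagger=X^{\otimes n}$. The
moment $\mathbb E\,\bar\xi_s\bar\xi_t\xi_{s'}\xi_{t'}$ equals one if $(s',t')$ is $(s,t)$ or
$(t,s)$, and vanishes otherwise. The two possibilities coincide when $s=t$. Therefore
\[
 U:=\mathbb E\,W_n(ab^\dagger)=\mathbb E\,\bra{a,b}\rho^{\otimes n}\ket{a,b}
 =m^n+W(X)^n-w^n\ge0.
\]
For $\lambda\in\bbC$ the matrix $C=ab^\dagger+\lambda Y^{\otimes n}$ has rank at most
two, and
\[
 \mathbb E\,W_n(C)=U+2\Re\big(\lambda W(X,Y)^n\big)+|\lambda|^2W(Y)^n.
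\]
By \eqref{eq:criterion} this is negative for some $\lambda$. Hence $W_n(C)<0$ for some
choice of the phases, and then $C$ has rank two.

(ii) Put $g=\sqrt{mW(Y)}$. Since $m+W(Y)+2\Re W(X,Y)=-\gamma$, we have
$|W(X,Y)|\ge g+\gamma/2$. If $n\gamma\ge g$, then
\[
 |W(X,Y)|^{2n}>g^{2n}+n\gamma g^{2n-1}\ge2g^{2n}\ge UW(Y)^n,
\]
and (i) applies.
\end{proof}

The matrix $X+Y$ may have rank three, so the hypothesis of (ii) can hold for
1-undistillable states. For two qutrits it can be checked as follows. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{corollary}\label{cr:matrix}
Let $\rho$ be a two-qutrit state and $\varphi$ an invertible matrix with $W(\varphi)<0$.
Suppose that $AJB^T\in\ker\rho$ for $3\times2$ matrices $A$ and $B$, and that
$B^\dagger\varphi^{-1}A=cP$ with $c\ne0$ and $P$ positive definite. Then Theorem
\ref{th:criterion}(ii) applies with $X=c^{-1}AP^{-1}B^\dagger$, $Y=\varphi-X$ and
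$\ket k\in\ker\rho$. So $\rho$ is distillable.
\end{corollary}
\begin{proof}
Let $a_0,a_1$ be the columns of $A'=AP^{-1/2}$, and $b_0,b_1$ those of
$B'=\bar c^{-1}BP^{-1/2}$. Then $X=A'B'^\dagger$ and $k=A'JB'^T$. Since $SJS^T=(\det S)J$
for every $2\times2$ matrix $S$, the matrix $k$ is a multiple of $AJB^T$. Moreover
$B'^\dagger\varphi^{-1}A'=I_2$, so $\varphi^{-1}X$ is an idempotent of rank two. Hence
$Y$ has rank one.
\end{proof}

We call a two-qutrit state \emph{sign-invariant} if it commutes with $S\otimes S$ for all
diagonal matrices $S$ with entries $\pm1$. These are the local diagonal orthogonal
invariant states of \cite{sn}. Their only nonzero entries are
\[
 A_{ij}=\bra{ij}\rho\ket{ij},\qquad D_{ij}=\bra{ii}\rho\ket{jj},\qquad
 G_{ij}=\bra{ij}\rho\ket{ji},
\]
where $A_{ii}=D_{ii}=G_{ii}$. Decomposing the space into the span of
$\ket{00},\ket{11},\ket{22}$ and the spans of the pairs $\ket{ij},\ket{ji}$, we have
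\begin{equation}\label{eq:blocks}
 \rho=D\oplus\bigoplus_{i<j}\begin{pmatrix}A_{ij}&G_{ij}\\G_{ji}&A_{ji}\end{pmatrix},
 \qquad
 \rho^\G=G\oplus\bigoplus_{i<j}\begin{pmatrix}A_{ij}&D_{ij}\\D_{ji}&A_{ji}\end{pmatrix}.
\end{equation}
We call $G_{01}G_{12}G_{20}$ the \emph{cycle product}. Every state
$\sum_j\lambda_j\proj{e_j}$ is sign-invariant, with cycle product
$\lambda_1\lambda_2\lambda_3/8$.

\begin{theorem}\label{th:sign}
Every sign-invariant two-qutrit NPT state of rank five with real cycle product is
distillable.
\end{theorem}
\begin{proof}
We may assume that $\rho$ is 1-undistillable. By Lemma \ref{le:cd}(i), all $A_{ij}$ are
positive and $\rho^\G$ is invertible. An invertible diagonal operator on the first system
preserves the hypotheses, so we may take $G_{ii}=1$. Since $W$ is nonnegative on matrices
of rank at most two, \eqref{eq:blocks} gives
\begin{equation}\label{eq:minors}
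 |G_{ij}|\le1,\qquad |D_{ij}|^2<A_{ij}A_{ji}\qquad(i\ne j),
\end{equation}
and the negative eigenvalue of $\rho^\G$ belongs to $G$.

As $\rank\rho=5$, at least one $2\times2$ block of $\rho$ is singular. For this block
$|G_{ij}|^2=A_{ij}A_{ji}$, so $|D_{ij}|<1$ by \eqref{eq:minors}, and $\rank D\ge2$. Each of the
three $2\times2$ blocks has rank at least one. It follows that
\begin{equation}\label{eq:ranks}
 \rank D=2,\qquad |G_{ij}|^2=A_{ij}A_{ji}>0\quad\text{for all }i\ne j.
\end{equation}
Because the cycle product is real, a diagonal unitary on the first system makes $G$
real. Choose a real vector $y$ with $y^TGy<0$. By \eqref{eq:minors} no entry of $y$
vanishes, and after further sign changes on the first system all entries are positive.

\textbf{Case 1:} some off-diagonal entry of $G$ is positive, say $G_{01}>0$. By
\eqref{eq:ranks}, $\ker\rho$ contains $\sqrt{A_{10}}\ket{01}-\sqrt{A_{01}}\ket{10}$. Choose
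$\lambda>0$ with $\lambda^2y_1/y_0=\sqrt{A_{10}/A_{01}}$, and put
\[
 a_0=\lambda\ket0,\quad a_1=\ket1,\quad b_0=\frac{y_0}\lambda\ket0,\quad b_1=y_1\ket1,
 \quad Y=y_2E_{22}.
\]
Then $\ket k\in\ker\rho$ and $W(X+Y)=y^TGy<0$. By Theorem \ref{th:criterion}, $\rho$ is
distillable.

\textbf{Case 2:} all off-diagonal entries of $G$ are negative. We show that this cannot
occur. For $\theta_1,\theta_2,\theta_3\in[0,\pi/2]$ let $Z(\theta_1,\theta_2,\theta_3)$ be
the real symmetric matrix with unit diagonal whose entries at the positions $01,12,20$
are $-\cos\theta_1,-\cos\theta_2,-\cos\theta_3$. With
$h=(\theta_1+\theta_2+\theta_3)/2$,
\[
 \det Z=1-\sum_i\cos^2\theta_i-2\prod_i\cos\theta_i
 =-4\cos h\,\prod_i\cos(h-\theta_i).
\]
So $\det Z$ has the same sign as $\theta_1+\theta_2+\theta_3-\pi$, and $Z\ge0$ if and only if
$\theta_1+\theta_2+\theta_3\ge\pi$. Put $\alpha_{ij}=\arccos|G_{ij}|$ and
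$\beta_{ij}=\arccos|D_{ij}|$. Then $G=Z(\alpha_{01},\alpha_{12},\alpha_{20})$, and
\[
 \det Z(\beta_{01},\beta_{12},\beta_{20})\le
 1-\sum_{i<j}|D_{ij}|^2+2\Re(D_{01}D_{12}D_{20})=\det D=0.
\]
Thus
\begin{equation}\label{eq:beta}
 \beta_{01}+\beta_{12}+\beta_{20}\le\pi.
\end{equation}

Let $z$ be a vector with nonnegative entries. By \eqref{eq:ranks} we can choose $t,t'$ with
\[
 tt'=z_0z_1,\qquad A_{01}|t|^2=A_{10}|t'|^2=|G_{01}|z_0z_1,\qquad
 D_{01}\bar tt'=-|D_{01}|z_0z_1.
\]
The matrix $C=\diag(z)+tE_{01}+t'E_{10}$ is singular, so
\[
 0\le W(C)=z^TGz+2\big(|G_{01}|-|D_{01}|\big)z_0z_1
 =z^TZ(\beta_{01},\alpha_{12},\alpha_{20})\,z.
\]
The off-diagonal entries of $Z$ are nonpositive, so replacing the entries of a real vector by their
absolute values cannot increase this form. Hence
$Z(\beta_{01},\alpha_{12},\alpha_{20})\ge0$, that is,
$\beta_{01}+\alpha_{12}+\alpha_{20}\ge\pi$. The two cyclic shifts of this inequality hold for the
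same reason. Adding the three and using \eqref{eq:beta}, we get
$\alpha_{01}+\alpha_{12}+\alpha_{20}\ge\pi$. Then $G\ge0$, a contradiction.
\end{proof}

\begin{example}\label{ex:nonsym}
\rm
Fix $p>0$ with $p\ne1$, and replace $\ket{e_1}$ in $\rho_x$ by
$(p^{1/2}\ket{01}+p^{-1/2}\ket{10})/\sqrt2$. This changes neither $G$, nor $D$, nor the
products $A_{ij}A_{ji}$. Up to a positive factor,
\[
 G=\begin{pmatrix}1+r/2&1&1\\1&1+r/2&1\\1&1&2r\end{pmatrix}.
\]
Its form on the vectors $(1,1,0)$ and $(0,0,1)$ has determinant $2(r^2+4r-2)$. So for
$x<x_*$ the new state is NPT, and it is distillable by Theorem \ref{th:sign}. At
$x=x_*$ it satisfies the hypothesis of Lemma \ref{le:near}, as $\rho_{x_*}$ does. Hence
the number of copies needed tends to infinity as $x\uparrow x_*$.

The state is not equivalent to a symmetric one. Otherwise its kernel would contain a
three-dimensional space of singular matrices, and the determinant on the kernel would
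have a linear factor. The kernel consists of the matrices
$tI+u_1(E_{01}-pE_{10})+u_2(E_{12}-E_{21})+u_3(E_{20}-E_{02})$, with determinant
\[
 t^3+t(pu_1^2+u_2^2+u_3^2)+(1-p)u_1u_2u_3.
\]
A factor $t-\ell(u)$ would give $\ell(\ell^2+pu_1^2+u_2^2+u_3^2)=(p-1)u_1u_2u_3$. Then $\ell$ is a
nonzero multiple of one $u_i$, and the left side contains a monomial $u_iu_j^2$ with
$j\neq i$, which is impossible.
\end{example}

Next we remove all symmetry assumptions. Let $\mathcal S_5$ be the manifold of two-qutrit states of
rank five, which has real dimension $65$. For an NPT state let $-\epsilon(\rho)$ be the
least eigenvalue of $\rho^\G$.

\begin{theorem}\label{th:open}
Every neighbourhood of $\rho_{x_*}$ in $\mathcal S_5$ contains an open set $\mathcal U$
with the following properties.

(i) There is a constant $K$ such that every NPT state $\rho\in\mathcal U$ is distillable,
with $N(\rho)\le\lceil K/\epsilon(\rho)\rceil$.

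(ii) For every $n$, the $n$-undistillable NPT states in $\mathcal U$ contain a nonempty
open set.

(iii) Almost no state in $\mathcal U$ is equivalent to a symmetric or a sign-invariant
state.
\end{theorem}
\begin{proof}
We construct PPT states near $\rho_{x_*}$ at which the condition of Corollary
\ref{cr:matrix} has a nondegenerate solution. In this proof $r=\sqrt6-2$, so that
$2+r/2=1/r$. For real $\eta$ put $\zeta=\eta/r$ and
\begin{gather*}
 R_1=E_{01}+E_{10}+\zeta(E_{12}+E_{21}),\qquad R_2=E_{02}-E_{20},\qquad
 R_3=E_{12}-E_{21},\\
 R_4=\diag(1,-1,0)-\eta(E_{02}+E_{20}),\qquad
 R_5=\diag(1,1,2/r)-\eta(E_{02}+E_{20}).
\end{gather*}
Define $\sigma_\eta=\sum_{j=1}^5q_j\proj{R_j}\in\mathcal S_5$ with
\[
 (q_1,\dots,q_5)=\Big(1,\ \frac1r+\Big(1+\frac r2\Big)\eta^2,\ \frac1r+\zeta^2,\ 1,\
 \frac r2\Big).
\]
The operator $\diag(1,1,r^{-1/2})\otimes\diag(1,1,-r^{-1/2})$ takes $\rho_{x_*}$ to a multiple
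of $\sigma_0$. A fixed equivalence changes $\epsilon$ by at most a constant factor, so it is
enough to find $\mathcal U$ in any given neighbourhood of $\sigma_0$.

For a real matrix $R$ we have $(\proj R)^\G\ket I=\ket{R^2}$. With $F=E_{02}+E_{20}$,
\begin{gather*}
 R_1^2=\diag(1,1+\zeta^2,\zeta^2)+\zeta F,\qquad R_2^2=-\diag(1,0,1),\qquad
 R_3^2=-\diag(0,1,1),\\
 R_4^2=\diag(1+\eta^2,1,\eta^2)-\eta F,\qquad
 R_5^2=\diag(1+\eta^2,1,4/r^2+\eta^2)-\eta(1+2/r)F.
\end{gather*}
Hence $\sum_jq_jR_j^2=0$, that is, $\sigma_\eta^\G\ket I=0$. By Lemma \ref{le:normal}(iii), the
other eight eigenvalues of $\sigma_0^\G$ are positive. The same holds for $\sigma_\eta^\G$
when $\eta$ is small. Fix such an $\eta\ne0$ and write $\sigma=\sigma_\eta$. A basis of
$\ker\sigma$ is
\begin{gather*}
 k_0=E_{01}-E_{10},\qquad k_1=E_{02}+E_{20}+2\eta E_{00},\\
 k_2=E_{12}+E_{21}-\zeta(E_{01}+E_{10}),\qquad k_3=\diag(1,1,-r).
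\end{gather*}

(i) For $\rho\in\mathcal S_5$ near $\sigma$, let $k_j(\rho)$ be the orthogonal projection of
$k_j$ onto $\ker\rho$. Let $\varphi(\rho)$ be the eigenvector of $\rho^\G$ for its least
eigenvalue, normalized by $\tr\varphi=3$. This eigenvalue is simple, so all these matrices
depend smoothly on $\rho$, and $\varphi(\sigma)=I$. For $u,v,t\in\bbC$ consider
\[
 k=k_0(\rho)+uk_1(\rho)+vk_2(\rho)+tk_3(\rho)
 =\begin{pmatrix}L&c\\ \ell&k_{22}\end{pmatrix},
\]
where $L$ is a $2\times2$ block. At $\rho=\sigma$ and $u=v=t=0$, the determinant of $k$
vanishes and its derivatives in $u,v,t$ are $0,0,-r$. So $\det k=0$ defines a smooth
function $t(u,v,\rho)$, and $t(u,v,\sigma)=O(|u|^2+|v|^2)$. With this choice of $t$ we have
$k_{22}=\ell L^{-1}c$, and hence $k=AJB^T$ with
\[
 A=\begin{pmatrix}I_2\\ \ell L^{-1}\end{pmatrix},\qquad
 B^T=J^{-1}\begin{pmatrix}L&c\end{pmatrix}.
\]
Put $H=B^\dagger\varphi(\rho)^{-1}A$ and $P=H/\tr H$. The matrix $P-P^\dagger$ is a smooth
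function of $(u,v,\rho)$ with values in the three-dimensional real space of traceless
anti-Hermitian $2\times2$ matrices. At $\rho=\sigma$, up to terms of order $|u|^2+|v|^2$,
\begin{align*}
 H&=J^{-1}\big(\bar L+\bar c\,\ell L^{-1}\big)
 =I_2+2\eta\bar uE_{10}+\zeta\bar v(E_{00}-E_{11}),\\
 P-P^\dagger&=\eta(\bar uE_{10}-uE_{01})-i\zeta(\Im v)(E_{00}-E_{11}).
\end{align*}
The derivative with respect to $(\Re u,\Im u,\Im v)$ is invertible. Set $\Re v=0$. By the
implicit function theorem there are smooth functions $u(\rho),v(\rho)$ near $\sigma$,
vanishing at $\sigma$, for which $P=P^\dagger$. Since $P$ is close to $I_2/2$, it is
positive definite.

Let $\mathcal U$ be an open neighbourhood of $\sigma$ with compact closure in the set
where this holds and $\varphi(\rho)$ is invertible. If $\rho\in\mathcal U$ is NPT, then
$W(\varphi)=-\epsilon(\rho)\tr\varphi^\dagger\varphi\le-3\epsilon(\rho)$, and Corollary
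\ref{cr:matrix} applies. Its matrices $X$ and $Y$ are continuous in $\rho$, so
$W(X)W(Y)$ is bounded on $\mathcal U$. Theorem \ref{th:criterion}(ii) gives the bound on
$N(\rho)$.

(ii) By Lemma \ref{le:near}, all states in some neighbourhood of $\sigma$ are
$n$-undistillable. Lowering $q_1$ slightly gives a state of rank five in it with $W(I)<0$,
since $\tr R_1^2>0$. Finally, NPT is an open condition.

(iii) The symmetric states of rank five have real dimension $35$, and this set is
preserved by all invertible $T\otimes T$. The states equivalent to them therefore form a
semialgebraic set of dimension at most $35+18$. The sign-invariant states have dimension
$21$, so the states equivalent to them have dimension at most $21+36$. Both numbers are
less than $65$.
\end{proof}

\begin{remark}
\rm
The restriction on the rank in Theorem \ref{th:open} is essential. By
\cite[Theorem 2(c)]{faisal}, the two-qutrit Werner state $\tau=1579\,I-543\,\mathrm{SWAP}$ is
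undistillable, and it has $W(I)<0$. The state $\sigma_0$ is separable and has $W(I)=0$.
So for every $t>0$ the state $\sigma_0+t\tau$ is NPT, and it is undistillable because it
can be prepared from $\tau$ by LOCC. Thus $\rho_{x_*}$ is also a limit of NPT bound
entangled states of rank nine.
\end{remark}

We turn to lower bounds on $N$. The continuity argument in Lemma \ref{le:near} gives
neighbourhoods that shrink exponentially in $n$. Near a separable state the following
lemma gives the order $1/n$.

\begin{lemma}\label{le:1/n}
Let $\sigma$ and $\tau$ be separable states such that $\sigma-\tau$ is a 1-undistillable
state. Then $\sigma-\kappa\tau$ is $n$-undistillable for $0\le\kappa\le1/n$.
\end{lemma}
\begin{proof}
For Hermitian operators write $A\preceq B$ if $(B-A)^\G$ has nonnegative expectation on all
vectors of Schmidt rank at most two. This relation is preserved when both sides are
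tensored with a separable state, because contracting some of the copies with a product
vector does not increase the Schmidt rank. By hypothesis $\tau\preceq\sigma$.

Put $\rho=\sigma-\kappa\tau$. We prove $\rho^{\otimes j}\succeq0$ for $j\le n$ by induction,
the case $j=0$ being trivial. Suppose that it holds for all exponents less than $j$. For
$l\le j$ we have
\begin{equation}\label{eq:telescope}
 \sigma^{\otimes l}-\rho^{\otimes l}
 =\kappa\sum_{i=1}^l\rho^{\otimes(i-1)}\otimes\tau\otimes\sigma^{\otimes(l-i)}.
\end{equation}
Each summand is $\succeq0$ by the induction hypothesis. So
$\rho^{\otimes l}\preceq\sigma^{\otimes l}$ for $l\le j$, and therefore
\[
 \rho^{\otimes(i-1)}\otimes\tau\otimes\sigma^{\otimes(j-i)}
 \preceq\sigma^{\otimes(i-1)}\otimes\tau\otimes\sigma^{\otimes(j-i)}
 \preceq\sigma^{\otimes j}.
\]
Now \eqref{eq:telescope} with $l=j$ gives
$\rho^{\otimes j}\succeq(1-j\kappa)\sigma^{\otimes j}\succeq0$.
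\end{proof}

For $r=\sqrt2-1$ the next lemma is the endpoint case of the result of \cite{lscl}. We need it
for other values of $r$ as well.

\begin{lemma}\label{le:one}
The state $\omega(2/r-2r,r)$ is 1-undistillable for $0<r\le1/2$.
\end{lemma}
\begin{proof}
We show that every $C$ with $W(C)<0$ is invertible. In \eqref{eq:W} the coefficient of
$|s|^2$ is $-r/2$, and all other terms are nonnegative. So $s\ne0$, and we may scale $C$
so that $s=2$. Write
\[
 C=\diag\big(1,\sqrt{2/r},1\big)\,(I+V)\,\diag\big(1,-\sqrt{2/r},1\big).
\]
Then $V_{22}=-V_{00}$. Using $Q(a,b)\ge(1-r)(|a|^2+|b|^2)$ and dividing \eqref{eq:W} by
$2r$, we obtain
\[
 \frac2{r^2}|V_{11}|^2+\Big(\frac2{r^2}-3\Big)|V_{00}|^2
 +\frac{|V_{02}|^2+|V_{20}|^2}2
 +\frac{1-r}{r^2}\sum_{j=0,2}\big(|V_{1j}|^2+|V_{j1}|^2\big)<1.
\]
The three coefficients that depend on $r$ are at least one. For a unit vector $v$, the
Cauchy--Schwarz inequality then gives
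\[
 |v^\dagger Vv|^2<|v_1|^4+\big(|v_0|^2-|v_2|^2\big)^2+4|v_0v_2|^2
 +2|v_1|^2\big(|v_0|^2+|v_2|^2\big)=1.
\]
So $-1$ is not an eigenvalue of $V$, and $C$ is invertible.
\end{proof}

\begin{theorem}\label{th:copies}
Let $x_1\le x<x_*$, let $r$ be given by \eqref{eq:r}, and put $\delta=2-4r-r^2>0$. Then
$\rho_x$ is $n$-undistillable if $n\delta\le r^2$, and it is $n$-distillable if
$(1-\delta/2)^n\le1/2$. Consequently
\[
 \frac{r^2}\delta<N(\rho_x)\le\Big\lceil\frac{2\ln2}\delta\Big\rceil,
\]
and $N(\rho_x)=\Theta\big((x_*-x)^{-1}\big)$ as $x\uparrow x_*$.
\end{theorem}
\begin{proof}
By Lemma \ref{le:normal}(i) we may work with $\omega(4,r)$. Put
$\sigma=\omega(2/r-r,r)$ and $\tau=r(\proj{00}+\proj{22})$. Both are separable, and
$\sigma-\tau$ is 1-undistillable by Lemma \ref{le:one}. Since
$\omega(4,r)=\sigma-(\delta/r^2)\tau$, Lemma \ref{le:1/n} gives the first claim.

For the second claim take $a_0=b_0=\ket0$, $a_1=b_1=\ket2$ and $Y=E_{11}$ in Theorem
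\ref{th:criterion}. Then $\ket k=\ket{02}-\ket{20}$ lies in the kernel, and
\[
 m=W(X)=8+2r,\qquad w=8,\qquad W(Y)=r,\qquad W(X,Y)=2.
\]
Since $r(8+2r)=4(1-\delta/2)$, the right side of \eqref{eq:criterion} is strictly less than
$2\cdot4^n(1-\delta/2)^n$, while the left side is $4^n$. This proves the second claim.
The remaining claims follow from $1-\delta/2\le e^{-\delta/2}$ and
$\delta=(\sqrt6-2-r)(\sqrt6+2+r)$.
\end{proof}

\begin{corollary}\label{cr:two}
(i) We have $9\le N(\rho_{1/7})\le56$.

(ii) Let $x_1\le x<x_*$. Then $N(\rho_x)=2$ if $4r^2(1+r)<1$, and in particular if
$x\le0.1359$. On the other hand, $\rho_x$ is 2-undistillable if $r\ge(2\sqrt7-4)/3$, and in
particular if $x\ge0.139$. Here $x_1\approx0.1344$ and $x_*\approx0.1442$.
\end{corollary}
\begin{proof}
(i) For $r=4/9$ we have $\delta=2/81$, so $r^2/\delta=8$ and $1-\delta/2=80/81$. Moreover
$56\ln\frac{81}{80}\ge56\big(\frac1{80}-\frac1{12800}\big)>0.695>\ln2$.

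(ii) Throughout the interval $\delta\le r^2$, so $N(\rho_x)\ge2$. The condition $2\delta\le r^2$
is equivalent to $r\ge(2\sqrt7-4)/3$, which gives the second claim. For the first, take the
following vectors of one party's two qutrits:
\[
 a=\ket{00}+\ket{02}+\ket{20}-\ket{22},\qquad c=\ket{11}.
\]
By \eqref{eq:basic} and \eqref{eq:omega}, $W_2(aa^\dagger)=\sum_{i,j}m_im_j|f_{ij}|^2$, where
$f_{ij}$ is the coefficient of $z_1^iz_2^j$ in
\[
 (1+z_1^2+z_2^2-z_1^2z_2^2)^2=(1+z_1^4)(1+z_2^4)+2z_1^2(1-z_2^4)+2z_2^2(1-z_1^4).
\]
So $W_2(aa^\dagger)=64(1+r)$. Also $W_2(cc^\dagger)=r^2$ and $W_2(aa^\dagger,cc^\dagger)=4$.
Hence $C=r^2aa^\dagger-4cc^\dagger$ has $W_2(C)=16r^2\big(4r^2(1+r)-1\big)<0$.
\end{proof}

\section{Conclusions}
\label{sec:con}

A kernel vector of Schmidt rank two allows many copies of a state to exploit a negative
vector of Schmidt rank three. This makes NPT equivalent to distillability for
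sign-invariant two-qutrit states of rank five with real cycle product, and on an open set
of all states of rank five. For the family of \cite{scw} it gives the right order of the
number of copies.

Three questions remain. The first is whether any NPT state of rank five is
undistillable. The candidates of \cite{cd} are perturbations of edge states of Kye and
Osaka \cite{ko}. These edge states are sign-invariant, but their cycle product is a positive
multiple of $-e^{-3i\theta}$ with $0<|\theta|<\pi/3$, so it is not real, and our theorems do not
decide the candidates. The second is whether the upper bound in Theorem \ref{th:open}(i) has the
right order away from the symmetric states. The third is to close the gaps in Theorem
\ref{th:copies} and Corollary \ref{cr:two}, and in particular to find the exact
two-copy threshold, which lies between $x=0.1359$ and $x=0.139$.

\end{document}
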